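\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cg}{\mathcal G}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\supp}{\operatorname{supp}}

\title[Rate and range of Kesten's approximation]{Large critical multi-type Galton-Watson trees: rate and range of Kesten's approximation}
\author{Claude}
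\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80; 60B10; 60G50}
\keywords{Galton-Watson; random tree; local limit; total variation; random walk bridge}

\begin{document}

\begin{abstract}
We bound the total variation distance between the first $h$ generations of a critical multi-type Galton-Watson tree conditioned on its total progeny by types and those of Kesten's tree. Only a finite irreducible mean matrix is required. We also locate the height at which the approximation breaks down: explicitly for finite variance and non-degenerate stable tails, and in terms of a random walk bridge for every offspring distribution.
\end{abstract}

\maketitle

\section{Introduction}

A critical Galton-Watson (GW) tree conditioned to be large usually looks, near its root, like the size-biased tree of Kesten \cite{K86}; see Janson \cite{J12} and Abraham and Delmas \cite{AD14} for the mono-type theory. The multi-type Kesten's tree of Kurtz, Lyons, Pemantle and Peres \cite{KLPP} appears in the limit theorems of P\'enisson \cite{P16} and Stephenson \cite{S18}, under moment conditions. Abraham, Delmas and Guo \cite[Theorem 3.1]{ADG} condition on the vector $k$ of the numbers of individuals of each type. They prove local convergence when $n=|k|\to\infty$ and $k/n$ tends to the left Perron-Frobenius eigenvector $a$, provided the mean matrix is primitive and the offspring distribution is aperiodic. Since then, Poudevigne and Th\'evenin \cite{PT} have treated linear conditionings and, by tilting, non-critical distributions with entire generating functions. Bernard and Stephenson \cite{BS} have treated conditionings on the genealogy of the individuals of the root's type.

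These results concern a fixed number of generations and give no rate. For a growing number of generations, the closest result we know is due to Kersting \cite[Theorem 5]{Ker}, who credits the Poisson case to Aldous. If a mono-type offspring distribution is attracted to a stable law of index in $(1,2]$, with norming constants $a_n$, then the first $o(n/a_n)$ generations of the conditioned tree and of Kesten's tree are asymptotically equal in total variation.

We strengthen the theorem of \cite{ADG} by studying the total variation distance $\Delta_k(h)$ between the first $h$ generations of the two multi-type trees. We assume neither aperiodicity nor primitivity. Set $\eps_k=|k/n-a|$. For finite variance we obtain
\[
\Delta_k(h)\le Ch\,(n^{-1/2}+\eps_k),
\]
and $\Delta_k(h)\to0$ if and only if the right-hand side tends to $0$. In general, let $H(x)$ be the height at which Kesten's tree has about $x$ vertices (see Section \ref{sec:scale}), and set $w_k=\min(H(n),1/\eps_k)$. With no moment beyond the mean, we prove that $\Delta_k(h)\le Ch/H(w_k^2)$ and that $\Delta_k(h)\to0$ forces $h=o(w_k)$; see Theorems \ref{th:up} and \ref{th:low}. The first bound contains the theorem of \cite{ADG}. Under a regularity condition, which covers Kersting's setting, it improves to $Ch/w_k$, so that $w_k$ is the exact threshold.

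One might expect $w_k$ to be the threshold for every offspring distribution. This is false, and $H(w_k^2)$ cannot be improved in general (Proposition \ref{prop:ex}). What does hold for every offspring distribution is Theorem \ref{th:transfer}: the two trees separate at height $H(m)$, where $m$ is the number of steps needed to distinguish the associated random walk from its bridge.

As in \cite{ADG}, the starting point is the multi-type Dwass formula \cite{G60,CL}. We replace the strong ratio theorem by an entropy estimate in the manner of Csisz\'ar \cite{C84}, and apply it vertex by vertex, beginning with the spine. The converse uses a supermartingale from the classical theory of Hellinger processes \cite{JS}.

Section \ref{sec:trees} introduces the trees and the function $H$. The results are stated and proved in Section \ref{sec:main}. The Appendix contains the local estimates for lattice random walks.

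\section{Multi-type trees}\label{sec:trees}

\subsection{General notations}
Let $\N=\{0,1,\dots\}$ and $[d]=\{1,\dots,d\}$. Let $(\be_i)$ be the canonical basis of $\R^d$ and $\ind=(1,\dots,1)$. We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the Euclidean norm of a vector or a matrix. Inequalities, integer parts and negative parts $z_-$ of vectors are taken coordinatewise. The total variation distance $d_{TV}$ takes values in $[0,1]$.

The constants $c,C>0$ may change from line to line. They depend only on the offspring distribution, except that in asymptotic arguments they may depend on the sequence considered. We write $u\asymp v$ for $cu\le v\le Cu$.

\subsection{Multi-type offspring distribution}
Let $p=(p^{(i)},i\in[d])$ be probability distributions on $\N^d$. Let $X_i$ and $X_{i,j}$, $j\ge1$, have law $p^{(i)}$, all these variables being independent. The mean matrix $M$ has rows $\E[X_i]$. Our standing assumption is:
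\begin{itemize}
\item[(A)] \textbf{$M$ is finite and irreducible, its spectral radius is $1$, and $\P(|X_i|=1)<1$ for some $i$.}
\end{itemize}
Let $a,a^*$ be the positive vectors with $aM=a$, $Ma^*=a^*$ and $|a|=\langle a,a^*\rangle=1$. Since $\sum_ia_i\E|X_i|=1$, some type can have no child and some type can have at least two.

Set $S_{i,m}=\sum_{j\le m}X_{i,j}$, and $S_k=\sum_iS_{i,k_i}$ for $k\in\N^d$. Let $\LL\ne\{0\}$ be the group generated by the sets $\supp p^{(i)}-\supp p^{(i)}$, let $V$ be its linear span, and let $d'=\dim V$. Then $S_k$ takes its values in a coset $\LL_k$ of $\LL$. The distribution $p$ is called aperiodic if $\LL=\Z^d$.

\subsection{Scale functions}\label{sec:scale}
Set $\xi=1+\sum_i|X_i|$ and $\rho(A)=\E[\xi\min(1,\xi/A)]$ for $A>0$. The function $\rho$ is continuous, non-increasing and tends to $0$, while $A\rho(A)$ is non-decreasing. For $x>0$, define $B(x)$ and $H(x)$ by
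\[
B(x)=x\rho(B(x)),\qquad H(x)=\frac{x}{B(x)}=\frac1{\rho(B(x))}.
\]
The function $B$ is a version of the $K$-function of Klass \cite{Kl}. Both $B$ and $H$ are continuous and tend to infinity. The two monotonicity properties give, for $K\ge1$,
\begin{equation}\label{eq:scale}
H(x)\le H(Kx)\le\sqrt K\,H(x),\qquad \sqrt K\,B(x)\le B(Kx)\le KB(x).
\end{equation}
In particular $H(x)\le C\sqrt x$ for $x\ge1$, and $H(x')=o(H(x))$ implies $x'=o(x)$. At infinity, $H(x)\asymp\sqrt x$ if $\E[\xi^2]<\infty$, and $H(x)\asymp x^{1-1/\gamma}$ if $\P(\xi>t)\asymp t^{-\gamma}$ with $1<\gamma<2$.

By definition of $\rho$,
\begin{equation}\label{eq:trunc}
\E[|X_i|;|X_i|>A]\le\rho(A),\qquad \E[|X_i|^2;|X_i|\le A]\le A\rho(A).
\end{equation}
Truncating at $B(m)$ and applying Doob's inequality to the bounded part, we get
\begin{equation}\label{eq:max}
\E\Big[\max_{j\le m}|S_{i,j}-j\E X_i|\Big]\le CB(m).
\end{equation}
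These three displays use only integrability. We shall sometimes assume:
\begin{itemize}
\item[(R)] \textbf{For all large $A$ and all $v\in V$,}
$\displaystyle\sum_i\Var\big(\langle v,X_i\rangle\,\big|\,|X_i|\le A\big)\ge c\|v\|^2A\rho(A)$.
\end{itemize}
This holds whenever $\E[\xi^2]<\infty$, since $A\rho(A)$ is then bounded and $\sum_i\Cov(X_i)$ is positive definite on $V$. By Karamata's theorem, it holds if $\sum_ia_ip^{(i)}$ is regularly varying with index in $(1,2)$ and the support of its spectral measure spans $V$. For $d=1$ it holds in every stable domain of attraction of index in $(1,2]$.

\subsection{Galton-Watson tree and Kesten's tree}\label{sec:kesten}
Fix the type $r$ of the root. In the GW tree $\tau$, individuals reproduce independently, those of type $i$ according to $p^{(i)}$, and siblings are ordered uniformly at random. The vector $|\tau|$ counts the individuals of each type, and $r_h(\tau)$ is the typed plane tree formed by the generations $0,\dots,h$.

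Kesten's tree $\tau^*$ has one special individual in each generation $g$, with type $I_g$ and offspring vector $\hat X_g$. These individuals form a line of descent, the spine. We have $I_0=r$ and, given the past,
\begin{equation}\label{eq:spine}
\P(\hat X_g=y,\ I_{g+1}=j\mid I_g=i)=p^{(i)}(y)\,y_j\,a_j^*/a_i^*.
\end{equation}
The special child is uniform among the children of type $I_{g+1}$. All other individuals are normal and reproduce as in $\tau$. If generation $h$ of a tree $\mathbf t$ has type vector $z$, then (see \cite{KLPP})
\begin{equation}\label{eq:bias}
\P(r_h(\tau^*)=\mathbf t)=\frac{\langle z,a^*\rangle}{a_r^*}\,\P(r_h(\tau)=\mathbf t).
\end{equation}

We always construct $r_h(\tau^*)$ in steps. The first $h$ steps reveal the children of the special individuals of heights $0,\dots,h-1$. They generate a $\sigma$-field $\cg$, independent of $(X_{i,j})$. Each later step reveals the children of one normal individual of height less than $h$, chosen in view of the past among those already present. The $j$-th normal individual of type $i$ to be treated receives the offspring vector $X_{i,j}$. The law of the result does not depend on the order chosen. The total number of steps, $N_h$, is the number of individuals of height less than $h$. Set $\Xi=\sum_{g<h}|\hat X_g|$.

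\begin{lem}\label{lem:vol}
For $h\ge1$ and $x>0$, we have $\E[N_h|\cg]\le Ch\,\Xi$, and each of
\[
\E\Big[\min\big(1,\sqrt{\E[N_h|\cg]/x}\big)\Big],\qquad \E[\min(1,N_h/x)],\qquad \P(\Xi>B(x))
\]
is at most $Ch/H(x)$.
\end{lem}

\begin{proof}
The powers of $M$ are bounded because $M^ga^*=a^*$, which gives the first claim. Let $A=B(x)$, so that $A\rho(A)/x=\rho(A)^2$. By \eqref{eq:spine} and \eqref{eq:trunc}, we have $\P(|\hat X_g|>A)\le C\rho(A)$ and $\E[|\hat X_g|;|\hat X_g|\le A]\le CA\rho(A)$. Hence $\P(\Xi>A)\le Ch\rho(A)$ and, by Jensen's inequality,
\[
\E\big[\min(1,\sqrt{h\Xi/x})\big]\le Ch\rho(A)+C\sqrt{h^2A\rho(A)/x}\le Ch\rho(A).
\]
The second quantity is at most the first, again by Jensen's inequality.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Conditioning on the total population size}
Call $k\in\N^d$ admissible if $\P(|\tau|=k)>0$, and let $\tau_k$ be distributed as $\tau$ given $|\tau|=k$. Throughout, $n=|k|$, $h\ge1$, and
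\[
\eps_k=|k/n-a|,\qquad w_k=\min(H(n),1/\eps_k),\qquad \Delta_k(h)=d_{TV}\big(r_h(\tau_k),r_h(\tau^*)\big).
\]
Notice that $\Delta_k(h)$ is non-decreasing in $h$.

\begin{theo}\label{th:up}
Assume (A). There is a constant $C$ such that, for all admissible $k$ and all $h\geq1$,
\[
\Delta_k(h)\le\frac{Ch}{H(w_k^2)}.
\]
If (R) also holds, then $\Delta_k(h)\le Ch/w_k$.
\end{theo}

From now on, limits involving $k$ are taken along an arbitrary sequence of admissible vectors with $n\to\infty$ and $\eps_k\to0$, that is, $w_k\to\infty$. This is the regime of \cite{ADG}. The other parameters may vary along the sequence.

\begin{theo}\label{th:low}
Assume (A). If $\Delta_k(h)\to0$, then $h/w_k\to0$. If $h/w_k\to\infty$, then $\Delta_k(h)\to1$. In particular, under (R), $\Delta_k(h)\to0$ if and only if $h=o(w_k)$.
\end{theo}

\begin{cor}\label{cor:var}
Assume (A) and $\E[\xi^2]<\infty$. Then $\Delta_k(h)\le Ch(n^{-1/2}+\eps_k)$, and $\Delta_k(h)\to0$ if and only if $h(n^{-1/2}+\eps_k)\to0$. Along any sequence with $\eps_k\ge n^{-1/2}$ and $h\to\infty$, we eventually have
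\[
\Delta_k(h)\asymp\min(1,h\eps_k).
\]
\end{cor}

We do not determine the exact order of $\Delta_k(h)$ below the threshold in other regimes. The next result locates the threshold without (R). Let $\beta_k(m)$ be the total variation distance between the law of $(X_{i,j};\,i\in[d],\,j\le ma_i)$ and its conditional law given $S_k=k-\be_r$. It is non-decreasing in $m$.

\begin{theo}\label{th:transfer}
Assume (A), and let $m\to\infty$ with $m\le n$.
\begin{itemize}
\item[(i)] If $h/H(m)\to0$, then $\Delta_k(h)\le\beta_k(m)+o(1)$.
\item[(ii)] If $h/H(m)\to\infty$, then $\Delta_k(h)\ge\beta_k(m)-o(1)$.
\end{itemize}
\end{theo}

Let $1<\gamma<2$ and $\vartheta=1-1/\gamma<1/2$. If $\P(\xi>t)=O(t^{-\gamma})$, Theorem \ref{th:up} gives $\Delta_k(h)\le Ch(n^{-2\vartheta^2}+\eps_k^{2\vartheta})$. Neither exponent can be improved.

\begin{prop}\label{prop:ex}
For each of the following properties, there is an aperiodic $p$ satisfying (A), with $d=2$, positive mean matrix and $\P(\xi>t)\asymp t^{-\gamma}$, which has that property.
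\begin{itemize}
\item[(i)] $\Delta_k(h)\to1$ whenever $\eps_k\ge n^{-\vartheta}$ and $h/H(w_k^2)\to\infty$.
\item[(ii)] Along some sequence with $\eps_k=0$, $\Delta_k(h)\to1$ whenever $h\ge H(w_k^2)\log^2n$.
\end{itemize}
\end{prop}

Here $H(w_k^2)\asymp w_k^{2\vartheta}$, so (R) cannot be dropped from the equivalence in Theorem \ref{th:low}.

\begin{rem}
Replacing each $p^{(i)}(y)$ by a multiple of $e^{\langle v,y\rangle}p^{(i)}(y)$ does not change the law of $\tau_k$. The results therefore apply to every offspring distribution and limiting proportion for which such a tilt satisfies (A) and has that proportion as its left eigenvector. See \cite{P16,PT} for the existence of these tilts. Random root types are treated in Remark \ref{rem:root}.
\end{rem}

\subsection{From the Dwass formula to the bridge}
For $k'\in\N^d$ with $k'\ge\ind$, let $\hat M$ be the matrix with rows $S_{i,k_i'}/k_i'$, so that $k'\hat M=S_{k'}$. For $z\in\N^d$, let $F(k',z)$ be the probability that a GW forest with $z_i$ roots of type $i$ has total progeny $k'$. The Lagrange inversion formula of Good \cite{G60} (see also \cite[Theorem 1.2]{CL}) reads
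\begin{equation}\label{eq:dwass}
F(k',z)=\E\big[\det(I-\hat M);\,S_{k'}=k'-z\big].
\end{equation}
Both sides are polynomials in finitely many $p^{(i)}(y)$. Hence, as observed in \cite{ADG}, no condition on the support of $p$ is needed.

In the proofs we assume that $w_k$ exceeds a large constant, since Theorem \ref{th:up} is trivial otherwise. Thus $n$ is large and $k_i\ge4c_0n$, where $c_0=\min_ia_i/8$. We also assume $k-\be_r\in\LL_k$, which holds for admissible $k$ by \eqref{eq:dwass}. Since the left kernel of $I-M$ is $\R a$,
\begin{equation}\label{eq:drift}
|k(I-M)|\asymp n\eps_k.
\end{equation}
Define
\[
J_k=1+\log\frac{\max_s\P(S_{\lfloor k/4\rfloor}=s)}{\P(S_k=k-\be_r)},\qquad x_k=\frac n{J_k}.
\]
Convolution does not increase the largest atom, so $J_k\ge1$ and $x_k\le n$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:J}
We have $\P(S_k=k-\be_r)>0$ and $x_k\ge cw_k^2$. Under (R), $H(x_k)\ge cw_k$.
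\end{lem}

A \emph{state} is a pair $\sigma=(l,z)\in\N^d\times\Z^d$. A step of type $i$ with value $y$ moves it to $(l+\be_i,z-\be_i+y)$. Steps commute. We start from $\sigma_0=(0,\be_r)$ and follow the construction of Section \ref{sec:kesten}. Then $l$ counts the treated individuals and $z\ge0$ counts those present but not yet treated. Set
\[
\Lambda(\sigma)=\frac{\P(S_{k-l}=k-l-z)}{\P(S_k=k-\be_r)},
\]
with $\Lambda(\sigma)=0$ if $l\not\le k$. Let $\Lambda_j$ be its value after $j$ steps, and let $\Lambda^h=\Lambda_{N_h}$.

Let $\lambda_i(\sigma,y)$ be the factor by which a step multiplies $\Lambda$, taken to be $0$ if $\Lambda(\sigma)=0$. Write
\[
\lambda_i=\lambda_i(\sigma,X_i),\qquad \eta_i=\eta_i(\sigma)=\E\big[(1-\sqrt{\lambda_i})^2\big].
\]
When $\Lambda(\sigma)>0$, put $k'=k-l$ and write $\P_\sigma$, $\E_\sigma$ for conditioning on $S_{k'}=k'-z$. If $k_i'\ge1$, then $\lambda_i(\sigma,\cdot)$ is the density of $X_{i,1}$ under $\P_\sigma$ with respect to $p^{(i)}$. Along normal steps, $\Lambda$ is therefore a non-negative supermartingale, and a martingale as long as the steps keep $l\le k$. Finally, \eqref{eq:trunc} with $A=B(x)$, the Cauchy-Schwarz inequality and $(1-\lambda)_+\le2|1-\sqrt\lambda|$ give, for every $x>0$,
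\begin{equation}\label{eq:sb}
\E\big[|X_i|(1-\lambda_i)_+\big]\le\frac{1+2\sqrt{x\eta_i}}{H(x)}.
\end{equation}

\begin{lem}\label{lem:ent}
Let $|l|\le c_0n$ and $\Lambda(\sigma)>0$, and set $\theta=1+\log^+(1/\Lambda(\sigma))$. Then
\[
\eta_i\le\frac{C\theta}{x_k},\qquad \E_\sigma\|\hat M-M\|\le C\Big(\frac\theta{H(x_k)}+\frac{|z_-|}n\Big).
\]
\end{lem}

We shall use this lemma together with the inequality $\theta\Lambda(\sigma)\le1+\Lambda(\sigma)$.

\begin{proof}
Let $m=\lfloor2c_0n\rfloor$. As $k'-m\be_i\ge k/4$, the density of $(X_{i,1},\dots,X_{i,m})$ under $\P_\sigma$ with respect to the product law is at most $e^{J_k-1}/\Lambda(\sigma)\le e^{\theta J_k-1}$. Relative entropy with respect to a product law is superadditive, and the $m$ marginals are equal. So each marginal has relative entropy at most $\theta J_k/m$. This entropy dominates $\eta_i$, which gives the first bound.

Fix $i,j\in[d]$ and let $A=B(x_k)$. Let $Y_u$ be the $j$-th coordinate of $X_{i,u}\ind_{\{|X_{i,u}|\le A\}}$, and let $U=A^{-1}\sum_{u\le m}(\E Y_u-Y_u)$. From \eqref{eq:trunc} and $e^{-y}\le1-y+y^2/2$ for $y\geq 0$, we get $\E e^U\le e^{m/(2x_k)}$. Therefore
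\[
\E_\sigma U_+\le\log\E_\sigma e^{U_+}\le\theta J_k+m/(2x_k)\le C\theta m/x_k.
\]
The average of $Y_1,\dots,Y_{k_i'}$ is at most $\hat M_{ij}$, and it is the mean of the averages over all subsets of size $m$. By exchangeability and convexity,
\[
\E_\sigma(M_{ij}-\hat M_{ij})_+\le\rho(A)+\frac Am\,\E_\sigma U_+\le\frac{C\theta}{H(x_k)}.
\]
The positive deviations are controlled by the negative ones, because $\P_\sigma$-a.s.
\[
\sum_{i,j}k_i'(\hat M_{ij}-M_{ij})a_j^*=-\langle z,a^*\rangle\le C|z_-|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:red}
We have
\[
\big|\Delta_k(h)-\E(1-\Lambda^h)_+\big|\le C\,\E[\min(1,N_h/n)]+\frac C{H(x_k)}.
\]
In particular, the left-hand side tends to $0$ if $h=o(H(n))$.
\end{prop}

\begin{proof}
Let $|l|\le c_0n$, $z\in\N^d\setminus\{0\}$ and $\Lambda(\sigma)>0$. Under $\P_\sigma$ we have $k'(I-\hat M)=z$. Hence $\hat M$ is bounded and, multiplying by the adjugate matrix,
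\[
|k'|\det(I-\hat M)=z\adj(I-\hat M)\ind.
\]
Since $1$ is a simple eigenvalue of $M$, and its largest real one, $\adj(I-M)\ind=\gamma_0a^*$ for some $\gamma_0>0$. The adjugate is Lipschitz on bounded sets. So \eqref{eq:dwass} and Lemma \ref{lem:ent} give
\begin{equation}\label{eq:F}
|k'|\,F(k',z)=\gamma_0\langle z,a^*\rangle\,\P(S_{k'}=k'-z)\Big(1+O\big(\theta/H(x_k)\big)\Big).
\end{equation}
For $\sigma=\sigma_0$, this shows in particular that $k$ is admissible.

Now let $(l,z)$ be the final state of the construction. By \eqref{eq:bias} and the branching property,
\[
\Delta_k(h)=1-\E[\min(1,R)],\qquad R=\frac{a_r^*\,F(k-l,z)}{\langle z,a^*\rangle\,F(k,\be_r)},
\]
where $R=0$ if $l\not\le k$. Set $R'=(1-N_h/n)R$. On $\{N_h\le c_0n\}$, \eqref{eq:F} gives $|R'-\Lambda^h|\le C(1+\Lambda^h)/H(x_k)$; if $\Lambda^h=0$, then $R=0$ by \eqref{eq:dwass}. On this event we deduce that
\[
|\min(1,R)-\min(1,\Lambda^h)|\le N_h/n+C/H(x_k).
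\]
Since $\P(N_h>c_0n)\le C\,\E[\min(1,N_h/n)]$, the bound follows. The last assertion follows from Lemmas \ref{lem:vol} and \ref{lem:J}.
\end{proof}

\subsection{Proof of Theorem \ref{th:up}}
Let $T$ be the minimum of $N_h$, $\lfloor c_0n\rfloor$ and the first $j$ such that $\Lambda_j<1/2$. Then
\[
\E(1-\Lambda^h)_+\le\P(N_h>c_0n)+2\,\E(1-\Lambda_T)_+.
\]
Before time $T$, Lemma \ref{lem:ent} gives $\eta_i\le C/x_k$. Write $\Lambda_T=\Pi'\Pi$, where $\Pi'$ collects the factors of the special steps and $\Pi$ those of the normal steps. We use the inequality $(1-uv)_+\le(1-u)_++(1-v)_+$, valid for $u,v\ge0$.

The law of a special step has density at most $C|y|$ with respect to $p^{(i)}$. So \eqref{eq:sb} with $x=x_k$ gives
\[
\E(1-\Pi')_+\le Ch/H(x_k).
\]

For the normal steps, let $\chi(u)=(1-u)_+^2$. For $u,\lambda\ge0$,
\[
\chi(u\lambda)-\chi(u)-\chi'(u)u(\lambda-1)\le2\min\big((\lambda-1)^2,|\lambda-1|\big)\le12(1-\sqrt\lambda)^2.
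\]
Indeed, for $u\le1$ use $\chi''\le2$ and $-2\le\chi'\le0$; for $u>1$ the left-hand side is at most $(1-\lambda)_+^2$. Each normal factor before $T$ has conditional mean $1$. Summing over these steps gives $\E[\chi(\Pi)|\cg]\le C\,\E[N_h|\cg]/x_k$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:vol},
\[
\E(1-\Pi)_+\le Ch/H(x_k).
\]
Since $x_k\le n$, Proposition \ref{prop:red} and Lemma \ref{lem:vol} now give $\Delta_k(h)\le Ch/H(x_k)$. Conclude with Lemma \ref{lem:J} and \eqref{eq:scale}.\qed

\begin{rem}\label{rem:root}
Suppose that $p$ is aperiodic and the root type has law $\alpha$, as in \cite{ADG}. Then Theorem \ref{th:up} still holds if the root type of $\tau^*$ has law proportional to $\alpha(r)a_r^*$. By \eqref{eq:F}, it is enough to compare the numbers $\P(S_k=k-\be_r)$ for two types $r,r'$. Write $\be_r-\be_{r'}=\sum_j(y_j'-y_j)$, a fixed finite sum with $y_j,y_j'\in\supp p^{(i_j)}$. The steps $(i_j,y_j)$ from $(0,\be_r)$ and the steps $(i_j,y_j')$ from $(0,\be_{r'})$ lead to the same state. By Lemma \ref{lem:ent}, each of these steps has factor $1+O(x^{-1/2})$, where $x$ is the smaller of the two values of $x_k$. So the ratio of the two probabilities is $1+O(1/H(x))$, as required.
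\end{rem}

\subsection{Lower bounds on the size of Kesten's tree}
In this section $(h,x)$ runs along a sequence with $x\to\infty$.

\begin{lem}\label{lem:layers}
Let a rule assign a type to each state; it may vary along the sequence. There are an order for the normal steps and a random integer $\nu$ with the following properties. At least $\nu$ normal steps have the type that the rule assigns to the current state, and there are at least $\nu$ normal steps of each type. Moreover:
\begin{itemize}
\item[(a)] if $h/H(x)\to\infty$, then $\nu/x\to\infty$ in probability;
\item[(b)] if $\liminf h/H(x)>0$, then $\liminf\P(\nu\ge\delta x)>0$ for some $\delta>0$.
\end{itemize}
\end{lem}

\begin{proof}
In both cases $h\to\infty$. Let $\Xi'=\sum_{g<h/2}(|\hat X_g|-1)$. Since some type can have two children or more, we have for $A\ge1$
\[
\rho(A)\le C\sum_i\E\big[|X_i|\min(1,(|X_i|-1)_+/A)\big].
\]
The chain $(I_g)$ is irreducible. With probability $1-o(1)$, it visits each type at least $ch$ times before time $h/2$. The offspring vectors at successive visits to a given type are i.i.d. Choosing the type with the largest term in the sum above, we get
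\begin{equation}\label{eq:lap}
\E\big[e^{-\Xi'/A}\big]\le e^{-ch\rho(A)}+o(1).
\end{equation}

Let $s\to\infty$ and $1\le t\le h/4$ be integers. On $\{\Xi'\ge ds\}$, form a pool of $s$ normal individuals of the same type and of height at most $h/2+1$. When a member of the pool is treated, it is replaced by its children. List the types, starting with that of the pool, so that each later type $j$ has $M_{ij}>0$ for some earlier type $i$. For each type in turn, treat half of the members of that type. By the law of large numbers, with probability $1-o(1)$ the pool then contains at least $c_1s$ individuals of each type, for a constant $c_1\in(0,1]$.

Set $q=\lfloor c_1sa/2\rfloor$. We now attempt $t$ rounds. A round treats $q_i$ members of each type $i$, among those present when it starts, and it fails if there are too few. In the first $\min_iq_i$ steps of a round all types are available, and we follow the rule. All heights involved are less than $h$. Afterwards we finish the construction in any order.

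After $j$ rounds, the type vector of the pool has changed by $jq(M-I)=O(j)$, plus centered sums of at most $ts$ fresh variables of each type. A failure requires some coordinate to drop by $c_1s/2$. By \eqref{eq:max}, this has probability at most $C(t+B(ts))/s$. Also $t/s\le C(B(ts)/s)^2$. So, given $\Xi'\ge ds$, the whole procedure succeeds with probability at least
\[
1-CB(ts)/s-o(1).
\]
Put $\nu=t\min_iq_i\ge cts$ if it succeeds, and $\nu=0$ otherwise.

For (a), let $K=\min(h/H(x),H(x))$, which tends to infinity. Take $s=\lceil K^{1/2}B(x)\rceil$ and $t=\lceil K^{-1/4}H(x)\rceil$. Then $h\rho(s)\ge cK^{1/2}$, so $\P(\Xi'\ge ds)\to1$ by \eqref{eq:lap}. Moreover $ts\sim K^{1/4}x$, and $B(ts)=o(s)$ by \eqref{eq:scale}.

For (b), \eqref{eq:lap} with $A=B(x)$ provides $\delta_1\in(0,1)$ such that eventually
\begin{equation}\label{eq:seed}
\P(\Xi'\ge ds)\ge\delta_1,\qquad\text{where } s=\lfloor\delta_1B(x)\rfloor.
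\end{equation}
Take $t=\lfloor\kappa H(x)\rfloor$ with $\kappa$ a small constant. Then $t\le h/4$, $ts\asymp x$ and $B(ts)\le\sqrt\kappa B(x)$, which gives the result.
\end{proof}

\begin{lem}\label{lem:big}
If $\liminf h/H(x)>0$, then $\liminf\P(N_h>x)>0$.
\end{lem}

\begin{proof}
We may pass to subsequences. Let $A=B(x)$. Suppose first that $\rho(KA)>\rho(A)/2$ for some sequence $K\to\infty$. Then $x'=KA/\rho(KA)$ satisfies $x'\ge Kx$ and $H(x')\le2H(x)$. Lemma \ref{lem:layers}(b), applied to $x'$, gives the result.

Otherwise, we may assume that $\rho(KA)\le\rho(A)/2$ for a fixed $K\ge1$. Then $\E[\xi^2;\xi\le KA]\ge A\rho(A)/2$. Let $\mu_i$ and $v_i$ be the mean and variance of $\langle X_i,a^*\rangle$ given $|X_i|\le KA$. As some type can have no child, $\sum_iv_i\ge c$. Hence $\E[\xi^2;\xi\le KA]\le C\sum_iv_i$, and we have
\[
cA\rho(A)\le\sum_iv_i\le CKA\rho(A),\qquad \mu_i\ge a_i^*-C\rho(A).
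\]
For a large constant $\theta$, consider the probability distributions
\[
\tilde p^{(i)}(y)\propto p^{(i)}(y)\,\ind_{\{|y|\le KA\}}\,\big(1+\theta\langle y,a^*\rangle/A\big).
\]
By \eqref{eq:trunc}, their mean matrix $\tilde M$ tends to $M$, their second moments are $O(A\rho(A))$, and
\begin{equation}\label{eq:chi}
\sum_y\frac{\tilde p^{(i)}(y)^2}{p^{(i)}(y)}\le\frac{1+\theta^2v_i/A^2}{\P(|X_i|\le KA)}=1+O(1/x).
\end{equation}
Here the $O$ terms may depend on $\theta$, but $c$ and $C$ do not. We have $(\tilde Ma^*)_i=\mu_i+\theta v_i/(A+\theta\mu_i)$. Multiplying by the left Perron vector of $\tilde M$, which tends to $a$, shows that the spectral radius $\varrho$ of $\tilde M$ satisfies
\[
\varrho-1\ge(c\theta-C)/H(x)>0.
\]

Take $s$ as in \eqref{eq:seed} and $t=\lfloor\kappa H(x)\rfloor\le h/4$. Consider a $\tilde p$-forest with $s$ roots. Let $W_g$ be the size of generation $g$, weighted by the right Perron vector of $\tilde M$, normalized to tend to $a^*$. The martingale $\varrho^{-g}W_g$ has mean of order $s$. For $g\le t$, its variance is $O(tsA\rho(A))=O(s^2)$. Therefore $W=\sum_{g<t}W_g$ satisfies
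\[
\tilde\E[W^2]=O\big((\tilde\E W)^2\big),\qquad \tilde\E W\ge cst^2(\varrho-1)\ge c(c\theta-C)x.
\]
Let $E$ be the event that the first $t$ generations contain more than $x$ individuals. For $\theta$ large, the Paley-Zygmund inequality bounds $\tilde\P(E)$ away from $0$. In a breadth-first construction, $E$ depends on at most $\lceil x\rceil$ offspring vectors of each type. So \eqref{eq:chi} and the Cauchy-Schwarz inequality give $\tilde\P(E)^2=O(\P(E))$. Together with \eqref{eq:seed}, this proves the lemma.
\end{proof}

\subsection{Proofs of Theorem \ref{th:low} and Corollary \ref{cor:var}}
We first show that the special steps hardly increase the mean of $\Lambda$. For a state $\sigma$, let $\sigma^+$ be obtained from it by making the $h$ steps $(I_g,\hat X_g)$, $g<h$.

\begin{lem}\label{lem:mass}
If $|l|\le c_0n$ and $h^2+h|z_-|\le n$, then
\[
\E\Lambda(\sigma^+)\le\Lambda(\sigma)+C(1+\Lambda(\sigma))\Big(\frac{h^2+h|z_-|}n+\frac1{H(x_k)}\Big).
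\]
\end{lem}

\begin{proof}
If $\Lambda(\sigma)=0$, then $\Lambda(\sigma^+)=0$ a.s. Otherwise, \eqref{eq:spine} gives
\[
\frac{\E\Lambda(\sigma^+)}{\Lambda(\sigma)}=\sum_{i_1,\dots,i_h}\frac{a^*_{i_h}}{a_r^*}\,\E_\sigma\Big[\prod_{g<h}\langle X_{i_g,u_g},\be_{i_{g+1}}\rangle\Big].
\]
Here $i_0=r$, and the indices $u_g\le k'_{i_g}$ are arbitrary provided the pairs $(i_g,u_g)$ are distinct. Average over all such choices, of which there are at least $\prod_g(k'_{i_g}-h)$, and then drop the distinctness constraint from the sum. This gives the upper bound $e^{Ch^2/n}\,\E_\sigma[(\hat M^ha^*)_r]/a_r^*$.

Under $\P_\sigma$ we have $k'\hat M\le\varrho k'$, with $\varrho=1+C|z_-|/n$. So the spectral radius of $\hat M$ is at most $\varrho$, and the entries of $\hat M^h$ are at most $C\varrho^h$. It follows that
\[
\hat M^ha^*\le\varrho^h\,(1+C\|\hat M-M\|)\,a^*.
\]
Indeed, in a neighborhood of $M$ the right Perron vector is a Lipschitz function of the matrix, and outside this neighborhood the bound on the entries suffices. Now apply Lemma \ref{lem:ent}.
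\end{proof}

\begin{lem}\label{lem:signal}
Assume $h=o(H(n))$ and $\liminf\eps_kH(n)>0$. There is $c_2>0$ such that, for any order of the normal steps, the following holds with probability $1-o(1)$. Every visited state with $\Lambda(\sigma)>0$ satisfies
\begin{equation}\label{eq:signal}
\max_i\E\big[|X_i|(1-\lambda_i)_+\big]\ge c_2\eps_k.
\end{equation}
\end{lem}

\begin{proof}
Set $D(\sigma)=(k-l)(M-I)+z$. By \eqref{eq:drift}, $|D(\sigma_0)|\ge cn\eps_k$. A step $(i,y)$ adds $y-\E X_i$ to $D$. Choose $x$ such that $h=o(H(x))$ and $H(x)=o(H(n))$. Then $x=o(n)$ and $B(x)=o(B(n))=o(n\eps_k)$. By Lemma \ref{lem:vol}, $N_h\le x$ and $\Xi\le B(x)$ with probability $1-o(1)$. Using \eqref{eq:max}, we see that with probability $1-o(1)$ all visited states satisfy $|l|\le c_0n$ and $|D(\sigma)|\ge cn\eps_k$.

At such a state $\langle D(\sigma),a^*\rangle=\langle z,a^*\rangle\ge0$, so some coordinate of $D(\sigma)$ is at least $cn\eps_k$. If $\Lambda(\sigma)>0$, then exchangeability and $\E_\sigma S_{k'}=k'-z$ give
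\[
D(\sigma)=\sum_ik_i'\,\E[X_i(1-\lambda_i)].
\]
This implies \eqref{eq:signal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Since $\tau_k$ has $n$ vertices, $\Delta_k(h)\ge\P(N_h>n)$. By Lemma \ref{lem:big}, $\Delta_k(h)\to0$ implies $h=o(H(n))$. By Lemma \ref{lem:layers}(a), $h/H(n)\to\infty$ implies $\Delta_k(h)\to1$.

We may pass to subsequences. If $h=O(H(n))$ and $h\eps_k\to\infty$, we may also decrease $h$ to $\lceil\sqrt{h/\eps_k}\rceil$. It thus remains to consider the case
\[
h=o(H(n)),\qquad\liminf h\eps_k>0.
\]
We must show that $\Delta_k(h)\not\to0$, and that $\Delta_k(h)\to1$ if $h\eps_k\to\infty$.

Choose $x$ with $H(x)=3/(c_2\eps_k)$. By \eqref{eq:sb}, inequality \eqref{eq:signal} implies $\max_i\eta_i\ge1/x$. This also holds when $\Lambda(\sigma)=0$, as then $\eta_i=1$. Apply Lemma \ref{lem:layers} with the rule that selects a type maximizing $\eta_i$. Let $\Theta$ be the sum, over all normal steps, of the value of $\eta_i$ for the current state and the type treated. By Lemma \ref{lem:signal}, $\Theta\ge\nu/x$ with probability $1-o(1)$.

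Since $\E\lambda_i\le1$, we have $\E\sqrt{\lambda_i}\le1-\eta_i/2\le e^{-\eta_i/2}$. Optional stopping and Lemma \ref{lem:mass} give
\begin{equation}\label{eq:hell}
\E\big[\sqrt{\Lambda^h}\,e^{\Theta/2}\big]\le\E\sqrt{\Lambda(\sigma_0^+)}\le1+o(1).
\end{equation}
If $h\eps_k\to\infty$, then $\Theta\to\infty$ in probability. Hence $\Lambda^h\to0$ in probability, and $\Delta_k(h)\to1$ by Proposition \ref{prop:red}. If instead $\Delta_k(h)\to0$, then $(1-\Lambda^h)_+\to0$ in probability by the same proposition. As $\liminf\P(\Theta\ge\delta)>0$ for some $\delta>0$, this contradicts \eqref{eq:hell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
Here (R) holds and $H(x)\asymp\sqrt x$, so only the last lower bound needs a proof. By Theorem \ref{th:low} and a subsequence argument, we may assume $h\eps_k\to0$. We have $x_k\ge c\eps_k^{-2}$, $\E N_h\le Ch^2$ and $h^2/n+1/H(x_k)=o(h\eps_k)$.

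Use Lemma \ref{lem:layers}(b), with $x=h^2$ and the rule that selects a type attaining the maximum in \eqref{eq:signal}. Let $T=\min(N_h,\lfloor c_0n\rfloor)$. Then $f_j=\Lambda_{\min(j,T)}-1$, $j\ge h$, is a martingale. Proposition \ref{prop:red} gives $\E(f_T)_-\le\Delta_k(h)+o(h\eps_k)$, and Lemma \ref{lem:mass} gives $\E f_T\le o(h\eps_k)$. Hence
\begin{equation}\label{eq:L1}
\E|f_T|\le2\Delta_k(h)+o(h\eps_k).
\end{equation}
This tends to $0$. By Doob's inequality, $\Lambda_j\ge1/2$ for all $h\le j\le T$ with probability $1-o(1)$.

Call a normal step before $T$ good if it follows the rule and starts from a state satisfying \eqref{eq:signal} and $\Lambda\ge1/2$. By Lemmas \ref{lem:layers} and \ref{lem:signal}, there are at least $\delta h^2$ good steps with probability bounded away from $0$. At a good step, $\E(1-\lambda_i)_+^2\le C\eps_k^2$ by Lemma \ref{lem:ent}. For a small constant $c'$, \eqref{eq:signal} and the Cauchy-Schwarz inequality then give
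\[
\E\big[|X_i|^2;\,\lambda_i\le1-c'\eps_k\big]\ge c.
\]
Since $|X_i|^2$ is integrable, $\P(\lambda_i\le1-c'\eps_k)\ge c$. So each good step has conditional probability at least $c$ of changing $f$ by at least $c'\eps_k/2$. By comparison with a binomial variable, the square function $S(f)=(\sum_j(f_{j+1}-f_j)^2)^{1/2}$ exceeds $ch\eps_k$ with probability bounded away from $0$. Burkholder's weak-type inequality \cite{B66} states that $u\,\P(S(f)>u)\le C\sup_j\E|f_j|$ for every martingale and every $u>0$. With \eqref{eq:L1}, it yields $\Delta_k(h)\ge ch\eps_k$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:transfer} and Proposition \ref{prop:ex}}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Let $l=\lfloor ma\rfloor$ and $\bar\sigma=(l,\be_r+S_l-l)$. When $l\le k$, we have $\beta_k(m)=\E(1-\Lambda(\bar\sigma))_+$.

(i) Decreasing $m$, we may assume $m=o(n)$. Notice that $h=o(\sqrt m)$. Run the construction, but stop it before any step that would bring the number of steps of some type $i$ above $l_i$. By Lemma \ref{lem:vol}, it is stopped early with probability $o(1)$. Then make further normal steps, using the next variables $X_{i,j}$, until there are exactly $l_i$ steps of each type $i$. The resulting state is $(l,\be_r+S'-l)$, where
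\[
S'=\sum_{g<h}\hat X_g+S_{l-l'},\qquad l'=\sum_{g<h}\be_{I_g}.
\]
Since $\Lambda$ is a martingale along these normal steps, convexity gives
\[
\E(1-\Lambda^h)_+\le\E\big(1-\Lambda(l,\be_r+S'-l)\big)_++o(1)\le\beta_k(m)+d_{TV}(S',S_l)+o(1).
\]

Condition on $I_0,\dots,I_h$. The variables $\hat X_g$ are then independent, and $\hat X_g$ has law $y_jp^{(i)}(y)/M_{ij}$, where $(i,j)=(I_g,I_{g+1})$. Let $m'=\lfloor\min_il_i/2\rfloor$. The law of $\hat X_g+S_{i,m'}$ is that of $S_{i,m'}$ biased by $\langle S_{i,m'},\be_j\rangle/(m'M_{ij})$. By \eqref{eq:max}, replacing $\hat X_g$ in $S'$ by an independent copy of $X_i$ therefore changes the law by at most $CB(m')/m'\le C/H(m)$, once the biasing identity is applied with $m'+1$ summands, counting $\hat X_g$ among them. Precisely, $\hat X_g+S_{i,m'}$ has density $\langle\cdot,\be_j\rangle/((m'+1)M_{ij})$ with respect to the law of $S_{i,m'+1}$. After $h$ replacements we get $d_{TV}(S',S_l)\le Ch/H(m)\to0$. Conclude with Proposition \ref{prop:red}.

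(ii) If $H(m)\asymp H(n)$ along a subsequence, then $\Delta_k(h)\to1$ along it by Theorem \ref{th:low}. So we may assume $H(m)=o(H(n))$ and, decreasing $h$, that $h=o(H(n))$.

Let $\mathcal X$ be generated by the variables $X_{i,j}$, $j\le l_i$, and let $G$ be the event that the construction uses all of them. With the order given by Lemma \ref{lem:layers}(a) for $x=m$, we have $\P(G)\to1$. Given $\cg$ and $\mathcal X$, start from $\bar\sigma^+$ and make a step each time the construction uses a variable $X_{i,j}$ with $j>l_i$. Along these steps $\Lambda$ is a non-negative supermartingale. Since steps commute, it ends at $\Lambda^h$ on $G$. Thus $\E[\Lambda^h\ind_G|\cg,\mathcal X]\le\Lambda(\bar\sigma^+)$, and Jensen's inequality gives
\[
\E[\min(1,\Lambda^h)]\le\E\Big[\min\big(1,\E[\Lambda(\bar\sigma^+)|\mathcal X]\big)\Big]+o(1).
\]
We have $\E S_l-l=O(1)$. So by \eqref{eq:max}, $|\be_r+S_l-l|\le B(n)$ with probability $1-o(1)$. Also $h^2+hB(n)=o(n)$. By Lemma \ref{lem:mass}, the right-hand side above is at most $\E[\min(1,\Lambda(\bar\sigma))]+o(1)=1-\beta_k(m)+o(1)$. Conclude with Proposition \ref{prop:red}.
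\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
By symmetry we may take $r=1$. Let $p^{(1)}=p^{(2)}$ be the law of $(\zeta_1,\zeta_2)$. Here $\zeta_1$ and $\zeta_2$ are independent, have mean $1/2$ and charge both $0$ and $1$, and $\P(\zeta_1>t)\asymp t^{-\gamma}$. Then (A) holds, $p$ is aperiodic and $a=(1/2,1/2)$. By Lemma \ref{lem:J} and \eqref{eq:F}, every $k$ with $w_k$ large is admissible. Given $S_k=k-\be_1$, the $n$ summands of $S_k$ are exchangeable and their second coordinates add up to $k_2$. In both cases below, $\P(\xi>t)\asymp t^{-\gamma}$ and $H(x)\asymp x^\vartheta$.

(i) Let $\zeta_2$ be a Bernoulli variable. Consider the average of the second coordinates of the variables defining $\beta_k(m)$. By Chebyshev's inequality, it is $1/2+O_\P(m^{-1/2})$ without conditioning, and $k_2/n+O_\P(m^{-1/2})$ with conditioning. Hence $\beta_k(m)\to1$ if $m\eps_k^2\to\infty$. We have $w_k\asymp1/\eps_k$ and $\eps_k^{-2}=o(n)$. So such an $m\le n$ can be chosen with $H(m)=o(h)$, and Theorem \ref{th:transfer}(ii) applies.

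(ii) Let $b_1$ be a large integer and $b_{j+1}=2^{b_j}$. Let $\zeta_2$ take values in $\{0,1,b_1,b_2,\dots\}$, with $\P(\zeta_2=b_j)=b_j^{-\gamma}$. As $j\to\infty$, take $n$ even with $n\sim b_j^\gamma/2$, and $k=(n/2,n/2)$. The variable $\zeta'=\zeta_2\ind_{\{\zeta_2<b_j\}}$ is at most $C\log n$, and
\[
n\,\E\zeta'=n/2-(1/2+o(1))\,b_j.
\]
Under the conditioning, the sum of the $n$ copies of $\zeta'$ belongs to $n/2-b_j\N$, because $b_{j+1}>n$. Their average therefore differs from $\E\zeta'$ by at least $b_j/(3n)\ge cn^{-\vartheta}$.

Take $m=n^{2\vartheta}\log^3n$. With or without replacement, the sampling error for an average of about $m$ copies is $O_\P(m^{-1/2}\log n)=o_\P(n^{-\vartheta})$. So $\beta_k(m)\to1$. As $H(m)=o(n^{2\vartheta^2}\log^2n)$ and $H(w_k^2)\asymp n^{2\vartheta^2}$, Theorem \ref{th:transfer}(ii) applies again.
\end{proof}

\section{Appendix}

\subsection{Local estimates for lattice walks}
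The next lemma does not require (A).

\begin{lem}\label{lem:llt}
Let $p^{(1)},\dots,p^{(d)}$ be integrable laws on $\N^d$ with $\LL\ne\{0\}$ which satisfy (R). Fix $c_3>0$. There are constants $c_4,c,C>0$ such that the following holds when $n=|k|\ge C$ and $\min_ik_i\ge c_3n$.
\begin{itemize}
\item[(i)] $\max_s\P(S_k=s)\le CB(n)^{-d'}$.
\item[(ii)] If $s\in\LL_k$, $x\ge C$ and $|s-\E S_k|+B(n)\le c_4n/H(x)$, then
\[
\P(S_k=s)\ge cB(n)^{-d'}e^{-Cn/x}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi_i$ be the characteristic function of $X_i$, and let $X_i'$ be an independent copy of $X_i$. For small $u\in V$ and $A=1/\|u\|$,
\[
1-|\varphi_i(u)|^2=\E[1-\cos\langle u,X_i-X_i'\rangle]\ge c\Var\big(\langle u,X_i\rangle\,\big|\,|X_i|\le A\big).
\]
So (R) gives $\prod_i|\varphi_i(u)|\le\exp(-c\|u\|\rho(1/\|u\|))$. Let $\mathcal D$ be the set of $u\in V$ whose scalar products with the vectors of a fixed basis of $\LL$ lie in $[-\pi,\pi]$. The product is less than $1$ on $\mathcal D\setminus\{0\}$. By compactness, the bound extends to this set with a smaller $c$.

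Let $k/2\le l\le k$. If $\|u\|B(n)\ge1$, then $n\rho(1/\|u\|)\ge B(n)$, and hence $\prod_i|\varphi_i(u)|^{l_i}\le e^{-c\|u\|B(n)}$. Fourier inversion on $\mathcal D$ yields, for $s',s''\in\LL_l$,
\[
\P(S_l=s')\le CB(n)^{-d'},\qquad|\P(S_l=s')-\P(S_l=s'')|\le C\|s'-s''\|\,B(n)^{-d'-1}.
\]
This proves (i). By \eqref{eq:max}, half of the mass of $S_l$ lies within $CB(n)$ of $\E S_l$, on at most $CB(n)^{d'}$ points. With the Lipschitz bound, we obtain $s_0\in\LL_l$ with $\|s_0-\E S_l\|\le CB(n)$ and a constant $c_5>0$, independent of $l$, such that
\begin{equation}\label{eq:ball}
\P(S_l=s')\ge c_5B(n)^{-d'}\qquad\text{for }s'\in\LL_l,\ \|s'-s_0\|\le c_5B(n).
\end{equation}

For (ii), take $l=k-m\ind$, with $m=\lfloor\kappa n\rfloor$ and $\kappa$ a small constant. We tilt the remaining $dm$ variables so that their sum has mean $s-s_0$. The required shift $\omega=s-s_0-\E S_{m\ind}$ belongs to $V$. With $A=B(x)$, it satisfies $\|\omega\|\le Cc_4n\rho(A)$. The matrix
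\[
\Gamma=\sum_i\P(|X_i|\le A)\Cov\big(X_i\,\big|\,|X_i|\le A\big)
\]
preserves $V$, and by (R) it is at least $cA\rho(A)$ on $V$. Let $v\in V$ solve $m\Gamma v=\omega$. If $c_4$ is small compared with $\kappa$, then $\|v\|\le1/(2A)$. The functions
\[
g_i(y)=\big\langle v,\,y-\E[X_i\mid|X_i|\le A]\big\rangle\,\ind_{\{|y|\le A\}}
\]
satisfy $|g_i|\le1$ and $\E g_i(X_i)=0$. Moreover,
\[
m\sum_i\E[g_i(X_i)X_i]=\omega,\qquad m\sum_i\E[g_i(X_i)^2]=\langle v,\omega\rangle\le Cn/x.
\]
Let $\tilde\P$ refer to the laws $(1+g_i)p^{(i)}$. These are at most $2p^{(i)}$, so \eqref{eq:max} remains valid for them. Hence
\[
\tilde\E\|S_{m\ind}-(s-s_0)\|\le CB(m)\le C\sqrt\kappa\,B(n).
\]
For $\kappa$ small, the event $E=\{\|S_{m\ind}-(s-s_0)\|\le c_5B(n)\}$ has $\tilde\P(E)\ge1/2$. The Cauchy-Schwarz inequality gives $\P(E)\ge e^{-Cn/x}/4$. Since $S_k$ is distributed as the sum of independent copies of $S_{m\ind}$ and $S_l$, \eqref{eq:ball} proves (ii).
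\end{proof}

\subsection{Proof of Lemma \ref{lem:J}}
By \eqref{eq:drift}, the point $s=k-\be_r\in\LL_k$ satisfies
\[
|s-\E S_k|+B(n)\le Cn/w_k.
\]
Under (R), choose $x\le n$ with $H(x)=cw_k$, where $c$ is small. Apply Lemma \ref{lem:llt}(i) to $\lfloor k/4\rfloor$ and Lemma \ref{lem:llt}(ii) to $k$. This gives $J_k\le Cn/x$, hence $H(x_k)\ge cw_k$.

In general, we extract a bounded part from each summand, a classical device for local limit theorems. Let $\bar p^{(i)}$ be $p^{(i)}$ conditioned on a finite set of mass at least $1/2$. Choose these sets large enough for $\bar p$ to have the same lattice $\LL$ as $p$. The family $\bar p$ satisfies (R), and both of its scale functions are of order $\sqrt x$.

Sample each summand of $S_k$ from $\bar p^{(i)}$ or from $2p^{(i)}-\bar p^{(i)}$, according to a fair coin. Let $\mathcal H$ be generated by the coins and by the summands of the second kind. By Jensen's inequality and \eqref{eq:max}, $\E|\E[S_k|\mathcal H]-\E S_k|\le CB(n)$. So with probability at least $1/2$, there are at least $k_i/3$ summands of law $\bar p^{(i)}$ for every $i$, and $|s-\E[S_k|\mathcal H]|\le Cn/w_k$. Recall that $w_k\le C\sqrt n$. On this event, apply Lemma \ref{lem:llt}(ii) to $\bar p$, conditionally on $\mathcal H$ and with $x=cw_k^2$. We get
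\[
\P(S_k=s)\ge cn^{-d'/2}e^{-Cn/w_k^2}.
\]
The same decomposition and Lemma \ref{lem:llt}(i) give $\max_{s'}\P(S_{\lfloor k/4\rfloor}=s')\le Cn^{-d'/2}$, because having too few summands of the first kind has exponentially small probability. Hence $J_k\le Cn/w_k^2$.\qed

\end{document}
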